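\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{\mathbf{BMO}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of the $L^p$ Boundedness of Commutators\\
of Schr\"odinger Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}\quad Let $L=-\Delta+V$ on $\R^n$, $n\geq3$, where $V\in B_q$
and $q\geq n/2$. We give a short proof of the theorem of Guo, Li and Peng on the
commutators of $L^{-1}V$, $L^{-1/2}V^{1/2}$ and $L^{-1/2}\nabla$ with $\BMO$
functions, for the full range of exponents. All three cases follow from one
estimate for the Green function of $L-\partial_t^2$ on $\R^{n+1}$, which comes
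from the mean value inequality. The proof uses no auxiliary function $m(x,V)$, no
Fefferman--Phong inequality and no regularity of the kernels. The $L^p$
boundedness of the three operators is obtained along the way.

{\bf 2020 MS Classification:} 42B20, \ 42B25, \ 35J10

\section{Introduction}

Consider the Schr\"odinger operator $L=-\Delta+V$ on $\R^n$, $n\geq 3$, where
$V\geq0$ does not vanish identically, and its Riesz transforms
\[
T_1=L^{-1}V,\qquad T_2=L^{-1/2}V^{1/2},\qquad T_3=L^{-1/2}\nabla .
\]
This paper is about the commutators $[b,T_j]f=bT_jf-T_j(bf)$ with
$b\in\BMO(\R^n)$. The potential is taken in the reverse H\"older class $B_q$,
$1<q<\infty$. This means that $V\in L^q_{loc}$ and that, uniformly over all
balls $B$,
\begin{equation}\label{RH}
\Big(\frac1{|B|}\int_BV^q\Big)^{1/q}\leq \frac{C}{|B|}\int_BV .
\end{equation}

\begin{remark}\label{rB}
We use two standard properties of a weight $V\in B_q$. It belongs to
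$B_{q+\epsilon}$ for all small $\epsilon>0$ (\cite{GE}). It also belongs to a
Muckenhoupt class $A_\nu$ with $1<\nu<\infty$; in particular $V>0$ a.e.\ and
$V\,dx$ is doubling (\cite[Chapter V]{ST}).
\end{remark}

Shen \cite{SH} proved the $L^p$ boundedness of the $T_j$. His method rests on an
auxiliary function $m(x,V)$, a Fefferman--Phong inequality, and decay and
gradient estimates for the fundamental solution of $L+i\tau$. Guo, Li and Peng
\cite{GLP} deduced from these estimates a H\"ormander type condition on the
kernels, and then bounded the commutators with the sharp maximal function.
Bongioanni, Harboure and Salinas \cite{BHS1,BHS3} and Tang \cite{TA} later
treated larger classes of symbols and weights, which we do not consider here.

The shortest earlier route that we know is to quote weighted inequalities for
the $T_j$ (see \cite{SU,KS,BHS2}) and apply the conjugation method of Coifman,
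Rochberg and Weiss (\cite{CRW}; see also \cite{BMMST}). Those weighted
inequalities are again built on Shen's estimates. Auscher and Ben Ali \cite{AB}
obtained the $L^p$ bounds for the $T_j$ themselves without $m(x,V)$. They used an
improved Fefferman--Phong inequality, extrapolation criteria, complex
interpolation and reverse H\"older estimates for gradients of solutions.

Our proof needs none of this theory. About $L$ we use only the positivity of its
heat kernel and Duhamel's formula. Beyond Remark \ref{rB}, we quote two classical
theorems in which $V$ does not appear. Let $M$ be the Hardy--Littlewood maximal
operator, $M_rf=(M|f|^r)^{1/r}$, and let
$R=(R_1,\dots,R_n)=(-\Delta)^{-1/2}\nabla$.

\begin{theorem}[Muckenhoupt, John--Nirenberg]\label{tM}
Let $1<s<\infty$. There are $\eta,C>0$, depending only on $n$ and $s$, such that
for every real $b$ with $\|b\|_{\BMO}\leq\eta$,
\[
\int_{\R^n}(Mf)^se^{b}\leq C\int_{\R^n}|f|^se^{b}.
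\]
\end{theorem}

This is the maximal theorem of \cite{MU} for the weight $e^b$, whose $A_s$
constant is at most $4$ by the John--Nirenberg inequality
(\cite[Section 3]{BMMST}).

\begin{theorem}[\cite{CRW}]\label{tC}
Let $1<p<\infty$, and let $T$ be one of the $L^p$ bounded operators $R_j$,
$R_iR_j$. Then $\|[b,T]f\|_p\leq C_p\|b\|_{\BMO}\|f\|_p$.
\end{theorem}

The result to be proved is the following.

\begin{theorem}[Guo, Li and Peng \cite{GLP}]\label{t1}
Let $V\in B_q$ with $q\geq n/2$, and let $b\in\BMO$. The inequality
\[
\|[b,T_j]f\|_p\leq C_p\|b\|_{\BMO}\|f\|_p
\]
holds in each of the following cases:\\
(i) $j=1$ and $q'\leq p<\infty$;\\
(ii) $j=2$ and $(2q)'\leq p<\infty$;\\
(iii) $j=3$, $q<n$ and $p_0'\leq p<\infty$, where $1/p_0=1/q-1/n$.
\end{theorem}

If $q\geq n$, then (iii) applies with every exponent in $[n/2,n)$ in place of
$q$, so $[b,T_3]$ is bounded for all $1<p<\infty$. The bounds for $[b,T_j^*]$
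follow by duality. As in \cite{GLP}, the second order transform
$T_4=L^{-1}\nabla^2$ is covered too.

\begin{corollary}\label{c1}
If $V\in B_q$, $q\geq n/2$ and $q'\leq p<\infty$, then
$\|[b,T_4]f\|_p\leq C_p\|b\|_{\BMO}\|f\|_p$.
\end{corollary}

The idea is to add one variable. The Green function $G$ of $L-\partial_t^2$
gives the kernel of $L^{-1}$ by integration in $t$, and that of $L^{-1/2}$ by
restriction to $t=0$. It is subharmonic away from its pole, and $\int GV\leq1$.
These two facts show that $GV$ is dominated by a summable combination of
$V$-averages around the pole (Lemma \ref{lG}), so no rate of decay is ever
needed. It follows that $T_1$ and $T_2$ are dominated by maximal functions, and
that $T_3=(I-S)R$ with a positive operator $S$ dominated in the same way. For
such positive operators the commutator estimate takes a few lines.

Several ingredients are borrowed. Lemma \ref{lM} is taken from \cite{AB}, where
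it is credited to Buckley and is combined with the $L^1$ bound for $VL^{-1}$ to
get $L^p$ bounds for that operator. The factorization of $T_3^*$ through $R$, with
a positive remainder given by Duhamel's formula, is the method of Dziuba\'nski
\cite{DZ}; see also \cite[Section 3]{OU}. It is used there to bound $T_3^*$ for
$1<p\leq 2$. Pointwise bounds like Lemmas \ref{l1} and \ref{l2} are known
consequences of Shen's estimates (\cite{SU,KS}), and Proposition \ref{p1} is a
real-variable form of the conjugation method. What we have not found elsewhere is
Lemma \ref{lG} on $\R^{n+1}$ and its use, through the Poisson formula \eqref{S}
for $S$, to reach the exponent $p_0'$.

We write $V(E)=\int_EV$ and $1/p+1/p'=1$. Constants $C$ depend only on $n$, the
exponents and the constant in \eqref{RH}. Section 2 contains the estimate of $G$
and the three pointwise bounds. Section 3 derives Theorem \ref{t1} and Corollary
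\ref{c1} from them.

\section{Estimates of the kernels}

In this section $V\in B_q$ with $q>n/2$. Let $k_s(x,y)\geq0$ be the kernel of
$e^{-sL}$, and let $h_s$ and $g_s$ be the Gauss kernels of $e^{s\Delta}$ on $\R^n$
and on $\R$. Duhamel's formula reads
\begin{equation}\label{Duh}
h_s(y-x)=k_s(x,y)+\int_0^s\!\int_{\R^n}k_\sigma(x,z)V(z)h_{s-\sigma}(y-z)\,dz\,d\sigma .
\end{equation}
It holds for all $x,y$ when $k_s$ is given by the Feynman--Kac formula
(\cite{SI}). Indeed, up to the factor $h_s(y-x)$, it is the expectation over
Brownian bridges $\omega$ from $x$ to $y$ of the identity
$1=e^{-a(s)}+\int_0^se^{-a(\sigma)}V(\omega_\sigma)\,d\sigma$. Here
$a(\sigma)=\int_0^\sigma V(\omega_u)\,du$ is almost surely finite, since
$V\in L^q_{loc}$ and $q>n/2$.

Write $Y=(y,t)$ for points of $\R^{n+1}$ and put $V(Y)=V(y)$. Fix $x\in\R^n$, let
$X=(x,0)$, and define
\[
G_x(Y)=\int_0^\infty k_s(x,y)g_s(t)\,ds,\qquad
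N(Y)=\int_0^\infty h_s(y)g_s(t)\,ds=c_n|Y|^{1-n}.
\]
Thus $N$ is the Newtonian kernel of $\R^{n+1}$. Since
$L^{-1}=\int_0^\infty e^{-sL}ds$ and
$L^{-1/2}=\int_0^\infty e^{-sL}(\pi s)^{-1/2}ds$, we have
\begin{equation}\label{ker}
L^{-1}f(x)=\int_{\R^{n+1}}G_x(y,t)f(y)\,dy\,dt,\qquad
L^{-1/2}f(x)=2\int_{\R^n}G_x(y,0)f(y)\,dy .
\end{equation}
Multiply \eqref{Duh} by $g_s(t)=g_\sigma*g_{s-\sigma}(t)$ and integrate in $s$.
All terms are nonnegative, so Tonelli's theorem gives
\begin{equation}\label{res}
N(Y-X)=G_x(Y)+\int_{\R^{n+1}}G_x(Z)V(Z)N(Y-Z)\,dZ .
\end{equation}
From now on $L$ enters only through \eqref{ker}, \eqref{res} and $G_x\geq0$.

The $A_\nu$ condition of Remark \ref{rB}, tested on cubes, is unchanged by the
extra variable. Hence $V$ is doubling on $\R^{n+1}$, and for every ball
$D\subset\R^{n+1}$ and every $u\geq0$,
\begin{equation}\label{Ap}
\Big(\frac1{|D|}\int_Du^{1/\nu}\Big)^{\nu}\leq\frac{C}{V(D)}\int_DuV .
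\end{equation}
This gives a weighted mean value inequality. We include its proof, which is the
usual argument for small powers of subharmonic functions (cf.\ \cite{FS}).

\begin{lemma}[\cite{AB}]\label{lM}
Let $u\geq0$ be bounded and measurable on an open ball $D\subset\R^{n+1}$ with
center $Y$. Suppose that $u(Z)\leq|D'|^{-1}\int_{D'}u$ whenever $D'\subset D$ is
a ball with center $Z$. Then
\[
u(Y)\leq\frac{C}{V(D)}\int_DuV .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the radius of $D$. Put $d=n+1$, $\delta(Z)=1-|Z-Y|/\rho$ and
$A=\sup_D\delta^{d\nu}u<\infty$. On the ball with center $Z\in D$ and radius
$\rho\delta(Z)/2$ we have $\delta\geq\delta(Z)/2$, and so
$u\leq CA\delta(Z)^{-d\nu}$. Averaging $u=u^{1-1/\nu}u^{1/\nu}$ over that ball
gives
\[
u(Z)\leq C\big(A\delta(Z)^{-d\nu}\big)^{1-1/\nu}\,\delta(Z)^{-d}\,
\frac1{|D|}\int_Du^{1/\nu}.
\]
The total power of $\delta(Z)$ is $-d\nu$, so
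$A\leq CA^{1-1/\nu}|D|^{-1}\int_Du^{1/\nu}$. Since $u(Y)\leq A$, the lemma
follows from \eqref{Ap}.
\end{proof}

The next lemma is the only estimate of $G_x$ that we need. For $k\in\mathbb Z$
let
\[
I_k=B(x,2^k),\qquad Q_k=I_k\times(-2^k,2^k),\qquad \mu_k=4^k\,\frac{V(I_k)}{|I_k|}.
\]

\begin{lemma}\label{lG}
There are numbers $\lambda_k=\lambda_k(x)\geq0$ with $\sum_k\lambda_k\leq C$ and
$\lambda_k\leq C\mu_k$ such that
\[
G_x\leq\sum_{k\in\mathbb Z}\frac{\lambda_k}{V(Q_k)}\,\chi_{Q_k}
\qquad\text{on }\R^{n+1}\setminus\{X\}.
\]
\end{lemma}

\begin{proof}
We read three facts from \eqref{res}. First, $G_x(Y)\leq N(Y-X)$. Second,
dividing by $N(Y-X)$ and letting $|Y|\to\infty$, we get $\int G_xV\leq1$ by
Fatou's lemma. Third, $N(\cdot-X)$ is harmonic away from $X$, and the Newtonian
potential of a nonnegative function is superharmonic. So $G_x$ satisfies the
hypotheses of Lemma \ref{lM} on every ball whose closure avoids $X$.

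Let $E_k=\{Y:2^{k-1}\leq|Y-X|<2^k\}\subset Q_k$ and
$\lambda_k=V(Q_k)\sup_{E_k}G_x$. The pointwise bound is then clear, and the first
fact gives $\lambda_k\leq C2^{k(1-n)}V(Q_k)\leq C\mu_k$. For $Y\in E_k$, the ball
$D$ with center $Y$ and radius $2^{k-2}$ lies in $E_{k-1}\cup E_k\cup E_{k+1}$.
Also $Q_k\subset16D$, so $V(Q_k)\leq CV(D)$. By Lemma \ref{lM},
\[
\lambda_k\leq C\int_{E_{k-1}\cup E_k\cup E_{k+1}}G_xV .
\]
Now sum in $k$ and use $\int G_xV\leq1$.
\end{proof}

Let $P_t(y)=c_n't(t^2+|y|^2)^{-(n+1)/2}$ be the Poisson kernel, and set
\begin{equation}\label{S}
Sf(x)=\int_{\R^{n+1}}G_x(z,t)V(z)\,(P_{|t|}*f)(z)\,dz\,dt .
\end{equation}
Like $T_1$ and $T_2$, this operator has a nonnegative kernel. We can now state
the three pointwise bounds.

\begin{lemma}\label{l1}
For $f\geq0$ we have $T_1f\leq CM_{q'}f$.
\end{lemma}

\begin{lemma}\label{l2}
For $f\geq0$ we have $T_2f\leq CM_{(2q)'}f$.
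\end{lemma}

\begin{lemma}\label{l3}
(a) For $f\in C_c^\infty(\R^n)$ we have $T_3f=(I-S)Rf$.\\
(b) If $q<n$ and $p_0'<r\leq q'$, then $Sf\leq CM_rf$ for $f\geq0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
By H\"older's inequality and \eqref{RH}, for $\varphi\geq0$,
\[
\frac1{V(I_k)}\int_{I_k}V\varphi\leq C\Big(\frac1{|I_k|}\int_{I_k}\varphi^{q'}\Big)^{1/q'}.
\]
Since $V(Q_k)=2^{k+1}V(I_k)$, Lemma \ref{lG} gives, for every $F\geq0$ on
$\R^{n+1}$,
\begin{equation}\label{key}
\int_{\R^{n+1}}G_xVF\leq C\sup_k\ 2^{-k}\int_{-2^k}^{2^k}
\Big(\frac1{|I_k|}\int_{I_k}F(z,t)^{q'}dz\Big)^{1/q'}dt .
\end{equation}
Take $F(z,t)=f(z)$ and use \eqref{ker}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
By \eqref{ker}, Lemma \ref{lG}, H\"older's inequality with exponent $2q$, and
\eqref{RH},
\[
T_2f(x)\leq\sum_k\frac{\lambda_k}{2^kV(I_k)}\int_{I_k}V^{1/2}f
\leq CM_{(2q)'}f(x)\sum_k\lambda_k\mu_k^{-1/2}.
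\]
In the last sum, the terms with $\mu_k>1$ contribute at most
$\sum_k\lambda_k\leq C$. The others contribute at most
$C\sum_{\mu_k\leq1}\mu_k^{1/2}$. For $k\leq l$, \eqref{RH} gives
\[
\mu_k\leq4^k\Big(\frac1{|I_k|}\int_{I_l}V^q\Big)^{1/q}\leq C2^{-(l-k)(2-n/q)}\mu_l .
\]
Take any finite subset of $\{k:\mu_k\leq1\}$ and let $l$ be its largest element.
The sum of $\mu_k^{1/2}$ over this subset is at most
$C\sum_{i\geq0}2^{-i(1-n/(2q))}$, which is finite because $q>n/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l3}]
(a) Put $Y=(y,0)$ in \eqref{res}, multiply by $2\nabla f(y)$ and integrate in
$y$. Fubini's theorem applies because $N(\cdot,0)$ is locally integrable on
$\R^n$. Convolution with $2N(\cdot,t)$ has symbol $|\xi|^{-1}e^{-|t||\xi|}$, so
$2N(\cdot,t)*\nabla f$ equals $Rf$ for $t=0$ and $P_{|t|}*Rf$ for $t\neq0$. The
resulting identity is therefore $Rf(x)=T_3f(x)+SRf(x)$.

(b) Since $1/p_0'=1/q'+1/n$, the number $\theta=n(1/r-1/q')$ lies in $[0,1)$. Fix
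$k$ and write $f=f_1+f_2$ with $f_1=f\chi_{I_{k+1}}$. By Young's inequality,
\[
|I_k|^{-1/q'}\|P_t*f_1\|_{q'}\leq C|I_k|^{-1/q'}t^{-\theta}\|f_1\|_r
\leq C(2^k/t)^{\theta}M_rf(x).
\]
If $z\in I_k$ and $y\notin I_{k+1}$, then $|x-y|\leq2|z-y|$. Hence, for
$z\in I_k$,
\[
P_t*f_2(z)\leq CP_t*f(x)\leq CMf(x)\leq CM_rf(x).
\]
Now \eqref{key} with $F(z,t)=P_{|t|}*f(z)$ yields
$Sf(x)\leq CM_rf(x)\int_0^1(\tau^{-\theta}+1)\,d\tau$, and the integral is finite.
\end{proof}

\section{Proof of the main results}

We begin with a statement about an arbitrary positive operator, which will be
applied to $T_1$, $T_2$ and $S$.

\begin{proposition}\label{p1}
Let $1\leq r<p<\infty$ and $Tf(x)=\int K(x,y)f(y)\,dy$ with $K\geq0$. Suppose
that $Tf\leq C_0M_rf$ for all measurable $f\geq0$. Then $T$ is bounded on $L^p$,
and
\[
\|[b,T]f\|_p\leq CC_0\|b\|_{\BMO}\|f\|_p .
\]
\end{proposition}

\begin{proof}
The first claim is the maximal theorem. For the second, we may assume that $b$ is
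real and $\|b\|_{\BMO}=1$. Let $\eta$ be given by Theorem \ref{tM} for $s=p/r$,
and let $\epsilon=\eta/p$. Since
$\epsilon|u|\leq e^{\epsilon u}+e^{-\epsilon u}$ for real $u$,
\[
|[b,T]f(x)|\leq\int K(x,y)|b(x)-b(y)||f(y)|\,dy
\leq\frac{C_0}{\epsilon}\sum_{\pm}e^{\pm\epsilon b(x)}M_r(e^{\mp\epsilon b}f)(x).
\]
By Theorem \ref{tM}, applied to $\pm\eta b$ and $|e^{\mp\epsilon b}f|^r$,
\[
\int\big(M_r(e^{\mp\epsilon b}f)\big)^pe^{\pm\eta b}
\leq C\int|e^{\mp\epsilon b}f|^pe^{\pm\eta b}=C\|f\|_p^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Remark \ref{rB} we may increase $q$ slightly, keeping $q<n$ in (iii). This
strictly decreases $q'$, $(2q)'$ and $p_0'$. So we may assume that $q>n/2$ and
that $p$ is strictly larger than the lower endpoint of its range. As usual, it is
enough to consider bounded $f$ with compact support, for which $f,bf\in L^p$.

Parts (i) and (ii) follow from Proposition \ref{p1} and Lemmas \ref{l1} and
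\ref{l2}.

For (iii), choose $r$ with $p_0'<r<\min(p,q')$. By Lemma \ref{l3}(b) and
Proposition \ref{p1}, $S$ is bounded on $L^p$, and $[b,S]$ has norm at most
$C\|b\|_{\BMO}$ there. By Lemma \ref{l3}(a), $T_3$ extends to $L^p$ as the bounded
operator $(I-S)R$. Since $bRf=[b,R]f+R(bf)\in L^p$, we may write
\begin{equation}\label{Leib}
[b,T_3]f=(I-S)[b,R]f-[b,S]Rf .
\end{equation}
By Theorem \ref{tC}, both terms have $L^p$ norm at most $C\|b\|_{\BMO}\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Again we may assume that $q>n/2$ and $p>q'$. Integrating \eqref{res} in $t$ gives
$L^{-1}=(I-T_1)(-\Delta)^{-1}$ on $C_c^\infty(\R^n)$. Hence
$L^{-1}\partial_i\partial_j=(I-T_1)R_iR_j$, and we argue as in \eqref{Leib}, with
$T_1$ and $R_iR_j$ in place of $S$ and $R$.
\end{proof}

\end{document}
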